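\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dic}{\D_{\Sigma,\mathrm{IC}}}
\newcommand{\Dbc}{\D_{\Sigma,\mathrm{BC}}}
\newcommand{\Dlc}{\D_{\Sigma,\mathrm{ICLC}}}
\allowdisplaybreaks

\begin{document}
\title{Sum-GDoF of the Interference Channel with Limited Cooperation\\ under Finite Precision CSIT: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given for the theorem of Wang, Yuan, Huang and Jafar on the sum Generalized Degrees of Freedom (GDoF) of the two user interference channel with limited transmitter cooperation and finite precision channel state information at the transmitters (CSIT). It covers all channel strengths, and both half-duplex and full-duplex cooperation. The converse needs no deterministic model and no sum-set inequality. It rests on one comparison between two received signals, which is proved directly for the Gaussian channel. The bound with slope $1/3$ is then the sum of an inequality and its mirror image. In the strong interference regime, one code with one explicit rate allocation achieves every bound.
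\end{abstract}

\section{Introduction}
When two interfering transmitters may share a limited amount of their messages, the channel lies between an interference channel and a broadcast channel. The GDoF of the former were found by Etkin, Tse and Wang \cite{ETW}, and Wang and Tse \cite{WT} treated limited cooperation under perfect CSIT. Finite precision CSIT is harder. Even the collapse of the degrees of freedom of the broadcast channel, conjectured in \cite{LSW}, stayed open until Davoodi and Jafar introduced aligned image sets \cite{AIS}. Their method also gave the GDoF of the two user broadcast channel \cite{DJBC}.

Wang, Yuan, Huang and Jafar \cite{WYHJ} determined the sum-GDoF for every amount of cooperation under finite precision CSIT. They discovered that under strong interference it can take three bits of cooperation to gain one bit of rate. Their converse passes to a deterministic model, cuts the inputs into power levels, and applies the sum-set inequality of \cite{Sumset} three times. It also imports bounds from \cite{ETW,DJBC,DJIC}. Their achievability proof for strong interference has four cases for each duplex model, which are further divided according to the amount of cooperation.

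This work proves the same result without any of those imported bounds. Beyond basic properties of entropy, the only tool taken for granted is random coding for the Gaussian multiple access channel. There are three simplifications. First, the one fact about finite precision CSIT that we need (Lemma \ref{lem:compare}) is obtained by comparing two differential entropies with the same potential, without quantizing or counting images. Second, a symmetric arrangement of the $1/3$ bound makes this fact sufficient, so the sum-set inequality drops out. Third, joint decoding at fixed powers removes the case analysis under strong interference.

Several ingredients are borrowed. The statement of Lemma \ref{lem:compare} is a Gaussian form of the basic aligned images bound \cite{AIS,DJBC}. The first half of its proof uses the same idea of Jensen's inequality followed by a pairwise alignment estimate. That idea is also familiar from Kaufman's work on projections \cite{Kaufman}, and our potential is a multi-letter analogue of one used by Falconer \cite{Falconer}. The second half bounds an entropy by a test density, as in \cite{LM}. The side information in the weak interference bound is from \cite{ETW}. The $1/3$ bound, the use of the top of a transmitted signal as side information in proving it, and the sub-messages are from \cite{WYHJ}. The rate splitting goes back to \cite{HK,ETW}.

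\textit{Notation:} We write $(x)^+=\max(x,0)$, and logarithms are natural. Densities on $\mathbb{C}$ refer to area measure scaled so that the unit disc has measure $1$. Thus $\int_{\mathbb C} F(|z|^2)\,dz=\int_0^\infty F(r)\,dr$, and unit Gaussian noise has density $e^{-|z|^2}$ and entropy $1$. The \emph{mirror image} of a formula is obtained by exchanging the user labels $1$ and $2$.

\section{System Model: Interference Channel with Limited Cooperation}
The model is that of \cite{WYHJ}. There are four independent uniform messages $W_{11},W_{22},W_{01},W_{02}$. Receiver $k$ wants $U_k=(W_{kk},W_{0k})$. The codeword $X_i\in\mathbb{C}^n$ of Transmitter $i$ is a function of $W_{ii}$ and the shared pair $W_0=(W_{01},W_{02})$, and has average power at most $1$. Receiver $k$ observes
\begin{equation}
Y_k(t)=\sqrt{P^{\alpha_{k1}}}\,G_{k1}(t)X_1(t)+\sqrt{P^{\alpha_{k2}}}\,G_{k2}(t)X_2(t)+Z_k(t),\qquad t=1,\dots,n,
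\end{equation}
where $\alpha_{ki}\ge0$ and the $Z_k(t)$ are i.i.d.\ $\mathcal{N_C}(0,1)$. The collection $\G$ of all coefficients $G_{ki}(t)\in\mathbb C$ is known to the receivers. The messages, the noise and $\G$ are independent. From the finite precision assumption we use only that there are constants $\Delta\ge1$ and $f$, not depending on $n$ or $P$, such that $1/\Delta\le|G_{ki}(t)|\le\Delta$ and any $j$ coefficients have a joint density bounded by $f^j$.

The GDoF region $\D$ consists of the limits $(d_{11},d_{22},d_{01},d_{02})$, as $P\to\infty$, of achievable rate tuples divided by $\log P$. Put $d_k=d_{kk}+d_{0k}$ and
\[
\D_\Sigma(\pi_1,\pi_2)=\sup\{d_1+d_2:\ d\in\D,\ d_{01}\le\pi_1,\ d_{02}\le\pi_2\}.
\]
For a cooperation budget $\pi$, the half-duplex and full-duplex sum-GDoF are, respectively,
\[
\Dlc=\sup_{\pi_1,\pi_2\ge0,\ \pi_1+\pi_2=\pi}\D_\Sigma(\pi_1,\pi_2),\qquad \Dlc'=\D_\Sigma(\pi/2,\pi/2).
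\]
Let $M=\alpha_{11}+\alpha_{22}$, $N=\alpha_{12}+\alpha_{21}$, and let $\alpha_{\max}$ be the largest $\alpha_{ki}$. Define
\begin{align*}
m_1&=\max(\alpha_{11},\alpha_{12}), & \ell_1&=m_1+(\alpha_{22}-\alpha_{12})^+,\\
\gamma_1&=\max(\alpha_{11}-\alpha_{21},\alpha_{12}), & b_1&=m_1+\max(\alpha_{21}-\alpha_{11},\alpha_{22}-\alpha_{12})^+,\\
\beta_1&=\max(\alpha_{11},\alpha_{12}-\alpha_{22}),
\end{align*}
and let $m_2,\ell_2,\gamma_2,b_2,\beta_2$ be their mirror images.

\subsection{Interference Channel and Broadcast Channel}
The sum-GDoF with no cooperation \cite{ETW} and with unlimited cooperation \cite{DJBC} are
\begin{equation}
\Dic=\min(\gamma_1+\gamma_2,\ \ell_1,\ \ell_2,\ M),\qquad \Dbc=\min(b_1,b_2).
\end{equation}
We treat these formulas as definitions. Their operational meaning is a special case of what is proved below.

\subsection{Weak, Mixed and Strong Interference Regimes}\label{sec:regimes}
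Label the users so that $\alpha_{12}\ge\alpha_{21}$. The formulas simplify in each regime.

\emph{Weak: $\alpha_{12}\le\min(\alpha_{11},\alpha_{22})$.} Here $\ell_1=b_1=M-\alpha_{12}$ and $\ell_2=b_2=M-\alpha_{21}$, so
\begin{equation}\label{eq:weak}
\Dbc=M-\alpha_{12},\qquad \Dic=\min(\gamma_1+\gamma_2,\ M-\alpha_{12}).
\end{equation}

\emph{Mixed: $\alpha_{12}\ge\min(\alpha_{11},\alpha_{22})$ and $\alpha_{21}\le\max(\alpha_{11},\alpha_{22})$.} Here $\ell_1=\max(\alpha_{11},\alpha_{12},\alpha_{22},M-\alpha_{12})=\alpha_{\max}$ and $\ell_2\le M$. Each of $b_1$, $b_2$, $\gamma_1+\gamma_2$ is at least $\alpha_{\max}$. If $\alpha_{21}\le\alpha_{11}$ then $b_1=\ell_1$. Otherwise $\alpha_{11}<\alpha_{21}\le\alpha_{22}$ and $b_2=\max(\alpha_{22},\alpha_{12})$. Hence
\begin{equation}\label{eq:mixed}
\Dbc=\alpha_{\max},\qquad \Dic=\min(\ell_2,\alpha_{\max}).
\end{equation}

\emph{Strong: $\alpha_{21}\ge\max(\alpha_{11},\alpha_{22})$.} Here $\ell_1=\alpha_{12}$, $\ell_2=\alpha_{21}$ and $\gamma_1+\gamma_2=N$, so
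\begin{equation}\label{eq:strong}
\Dbc=N-\max(\alpha_{11},\alpha_{22}),\qquad \Dic=\min(\alpha_{21},M).
\end{equation}

\subsection{Sub-Messages}
Our codes split $W_{ii}$ into $W_{ii}^c,W_{ii}^p$ and $W_{0i}$ into $W_{0i}^c,W_{0i}^p$, where $c$ stands for common and $p$ for private. The pair $W_0^c=(W_{01}^c,W_{02}^c)$ is encoded as one sub-message, so its rate can be divided between the users in any proportion.

\section{Results}
The first two theorems are the results of \cite{WYHJ}. Put
\[
\D_{2e}=N,\qquad \D_{3e}=N+\beta_1+\beta_2 .
\]
This is the same $\D_{3e}$ as in \cite{WYHJ}, because $\min(\alpha_{21}-\alpha_{22},\alpha_{11})=\alpha_{21}-\beta_2$.

\begin{theorem}[Half-duplex]\label{thm:half}
For weak or mixed interference, $\Dlc=\min(\Dic+\pi,\Dbc)$. For strong interference,
\[
\Dlc=\min\Big(\Dic+\pi,\ \frac{\D_{2e}+\pi}{2},\ \frac{\D_{3e}+\pi}{3},\ \Dbc\Big).
\]
\end{theorem}

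\begin{theorem}[Full-duplex]\label{thm:full}
For weak interference, $\Dlc'=\min(\Dic+\pi,\Dbc)$. For mixed interference, $\Dlc'=\min(\Dic+\pi/2,\Dbc)$. For strong interference,
\[
\Dlc'=\min\Big(\Dic+\pi,\ \min(\alpha_{12},\alpha_{21})+\frac\pi2,\ \frac{\D_{3e}+\pi}{3},\ \Dbc\Big).
\]
\end{theorem}

We prove both at once by allowing a separate budget in each direction.

\begin{theorem}\label{thm:main}
Let $\alpha_{12}\ge\alpha_{21}$, $\pi_1,\pi_2\ge0$ and $\pi=\pi_1+\pi_2$. Then
\[
\D_\Sigma(\pi_1,\pi_2)=\begin{cases}
\min(\Dic+\pi,\ \Dbc)&\text{(weak)},\\[2pt]
\min(\Dic+\pi_1,\ \Dbc)&\text{(mixed)},\\[2pt]
\min\big(\Dic+\pi,\ \alpha_{21}+\pi_1,\ \alpha_{12}+\pi_2,\ \tfrac{\D_{3e}+\pi}{3},\ \Dbc\big)&\text{(strong)}.
\end{cases}
\]
\end{theorem}

Three observations relate Theorem \ref{thm:main} to \cite{WYHJ}.
\begin{enumerate}
\item Theorem \ref{thm:full} is the case $\pi_1=\pi_2$.
\item Theorem \ref{thm:half} follows by optimizing the split of $\pi$. For weak or mixed interference take $\pi_1=\pi$. For strong interference the split affects only $\min(\alpha_{21}+\pi_1,\alpha_{12}+\pi_2)$. Its maximum is $\min(\alpha_{21}+\pi,(N+\pi)/2)$, attained at $\pi_1=\min(\pi,(\pi+\alpha_{12}-\alpha_{21})/2)$. The term $\alpha_{21}+\pi$ is redundant because $\Dic\le\alpha_{21}$.
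\item The converse in \cite{WYHJ} already allows arbitrary $(\pi_1,\pi_2)$. Theorem \ref{thm:main} shows that it is tight for every such pair.
\end{enumerate}

\section{Proof of General Converse}
Fix $d\in\D$ and, for each $P$, a sequence of codes with vanishing error probability whose normalized rates tend to $d$. Write $X=(X_1,X_2)$ and
\[
\I(A;B\mid C)=\frac{I(A;B\mid C,\G)}{n\log P},
\]
and let $a\lesssim b$ mean $\limsup_{P\to\infty}\limsup_{n\to\infty}(a-b)\le0$. This section does not use $\alpha_{12}\ge\alpha_{21}$ until Section \ref{sec:special}, so the mirror image of each bound also holds.

For each link define the side information
\[
S_{ki}=\sqrt{P^{\alpha_{ki}}}\,X_i+\tilde Z_{ki},
\]
where the $\tilde Z_{ki}$ are fresh independent unit Gaussian noises. Below, $V$ is any collection of messages and signals $S_{ki}$. In particular $(V,X)$ is independent of $\G$. Let $T$ be one of the $Y_k$ or $S_{ki}$, not contained in $V$, and let $U$ be a collection of messages or signals other than $T$. Given $X$ and $\G$, the signal $T$ is independent of $(U,V)$, so
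\begin{equation}\label{eq:chain}
\I(U;T\mid V)=\I(X;T\mid V)-\I(X;T\mid U,V).
\end{equation}
Thus further conditioning can only decrease $\I(X;T\mid V)$.

\subsection{Two Lemmas}
\begin{lemma}\label{lem:power}
For $i=1,2$, let $s_i=0$, or $s_i=\alpha_{ki}$ if $V$ contains $S_{ki}$, or $s_i=\infty$ if $V$ determines $X_i$. Then
$\I(X;Y_1\mid V)\lesssim\max(\alpha_{11}-s_1,\alpha_{12}-s_2)^+$.
\end{lemma}
\begin{proof}
From $V$ one can estimate $X_i$ with mean square error at most $P^{-s_i}$. Subtracting the resulting estimate of $Y_1$ leaves average power at most $1+2\Delta^2(P^{\alpha_{11}-s_1}+P^{\alpha_{12}-s_2})$. Since the Gaussian law maximizes entropy, $I(X;Y_1\mid V,\G)$ is at most $n$ times the logarithm of this number.
\end{proof}

The next lemma is the only place where the density bound is used.

\begin{lemma}\label{lem:compare}
Let $T(t)=c_1(t)X_1(t)+c_2(t)X_2(t)+\tilde Z(t)$ be $Y_2$ or one of the $S_{ki}$, not contained in $V$. If $\lambda\ge0$ and $|c_i(t)|^2\le\Delta^2P^{\alpha_{1i}+\lambda}$ for all $i,t$, then
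\[
\I(X;T\mid V)\lesssim\I(X;Y_1\mid V)+\lambda .
\]
\end{lemma}
\begin{proof}
Condition on a value of $V$. This changes only the law of $X$, which has finite support. Let $X'$ be an independent copy of $X$ under this law, and let $\E'$ average over $X'$ alone. Define
\[
\delta_i(t)=\sqrt{P^{\alpha_{1i}}}\,\big(X_i(t)-X_i'(t)\big),\qquad
K=\prod_{t=1}^n\frac1{1+|\delta_1(t)|^2+|\delta_2(t)|^2},\qquad
\Phi=-\E\log\E'K .
\]
We bound $h(Y_1\mid\G)$ from below and $h(T\mid\G)$ from above in terms of the potential $\Phi$.

\emph{Lower bound.} Given $\G$, the density of $Y_1$ at the observed point is $\E'L$, where
\[
L=\prod_t\exp\big(-|G_{11}(t)\delta_1(t)+G_{12}(t)\delta_2(t)+Z_1(t)|^2\big).
\]
For any $\delta_1,\delta_2,z\in\mathbb C$, the integral
\[
J=\iint_{|g_1|,|g_2|\le\Delta}e^{-|g_1\delta_1+g_2\delta_2+z|^2}\,dg_1\,dg_2
\]
is at most $\Delta^4$. Integrating $g_i$ over all of $\mathbb C$ shows that $|\delta_i|^2J\le\Delta^2$ as well. Adding these three bounds gives $J\le3\Delta^4/(1+|\delta_1|^2+|\delta_2|^2)$. The $2n$ coefficients in $L$ have joint density at most $f^{2n}$, so averaging over $\G$ alone gives $\E_\G L\le(3\Delta^4f^2)^nK$. By Jensen's inequality,
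\begin{equation}\label{eq:lower}
h(Y_1\mid\G)=-\E\log\E'L\ \ge\ -\E\log\E'\E_\G L\ \ge\ \Phi-n\log(3\Delta^4f^2).
\end{equation}

\emph{Upper bound.} For $0<\epsilon\le1$, the function $\kappa(u)=\epsilon P^{-\lambda}(1+P^{-\lambda}|u|^2)^{-1-\epsilon}$ is a probability density on $\mathbb C$. Hence, given $\G$,
\[
q(y)=\E'\prod_t\kappa\big(y(t)-c_1(t)X_1'(t)-c_2(t)X_2'(t)\big)
\]
is a probability density on $\mathbb C^n$. At $y=T$, the argument $u$ of the $t$-th factor satisfies $P^{-\lambda/2}|u|\le\Delta(|\delta_1(t)|+|\delta_2(t)|+|\tilde Z(t)|)$, so
\[
1+P^{-\lambda}|u|^2\le3\Delta^2\,\big(1+|\tilde Z(t)|^2\big)\big(1+|\delta_1(t)|^2+|\delta_2(t)|^2\big).
\]
Jensen's inequality gives $\E'K^{1+\epsilon}\ge(\E'K)^{1+\epsilon}$ and $\E\log(1+|\tilde Z(t)|^2)\le\log2$. As relative entropy is nonnegative,
\begin{equation}\label{eq:upper}
h(T\mid\G)\le-\E\log q(T)\le n\log(P^\lambda/\epsilon)+(1+\epsilon)\big(\Phi+n\log(6\Delta^2)\big).
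\end{equation}

Eliminating $\Phi$ between \eqref{eq:lower} and \eqref{eq:upper} and averaging over $V$, we get
\[
h(T\mid V,\G)\le(1+\epsilon)\,h(Y_1\mid V,\G)+n\log(P^\lambda/\epsilon)+O(n),
\]
with a constant that depends only on $\Delta$ and $f$. Take $\epsilon=1/\log P$. By the proof of Lemma \ref{lem:power}, $\epsilon\, h(Y_1\mid V,\G)=O(n)$. Subtract the noise entropy $n$ from both sides and divide by $n\log P$.
\end{proof}

\subsection{The Bounds}
\emph{Single messages.} The messages $(W_{01},U_2)$ determine $X_2$. By Fano's inequality and \eqref{eq:chain}, $d_{11}\lesssim\I(X;Y_1\mid W_{01},U_2)$. Lemma \ref{lem:power} bounds this by $\alpha_{11}$, and also gives $\I(X;Y_1\mid S_{11},W_{01},U_2)\lesssim0$. By the chain rule, therefore,
\begin{equation}\label{eq:single}
d_{11}\le\alpha_{11},\qquad d_{11}\lesssim\I(X;S_{11}\mid W_{01},U_2).
\end{equation}

\emph{Broadcast bound.} Fano's inequality, \eqref{eq:chain} and Lemma \ref{lem:power} give
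\begin{equation}\label{eq:fano}
d_1\lesssim\I(U_1;Y_1)\lesssim m_1-\I(X;Y_1\mid U_1).
\end{equation}
Also $d_2\lesssim\I(X;Y_2\mid U_1)$. Lemma \ref{lem:compare} with $T=Y_2$ and $\lambda=b_1-m_1$ yields
\begin{equation}\label{eq:bc}
d_1+d_2\le b_1 .
\end{equation}

\emph{One-way bound.} Applying Lemma \ref{lem:compare} to \eqref{eq:fano} with $T=S_{22}$ and $\lambda=(\alpha_{22}-\alpha_{12})^+$ instead gives
\begin{equation}\label{eq:half1}
d_1\lesssim\ell_1-\I(X;S_{22}\mid U_1).
\end{equation}
By the mirror image of \eqref{eq:single}, $d_{22}\lesssim\I(X;S_{22}\mid W_{02},U_1)\le\I(X;S_{22}\mid U_1)$. Thus
\begin{equation}\label{eq:oneway}
d_1+d_{22}\le\ell_1 .
\end{equation}

\emph{Weak interference bound.} Give $W_0$ and $S_{21}$ to Receiver 1. By Fano's inequality and \eqref{eq:chain},
\begin{align*}
d_{11}&\lesssim\I(W_{11};S_{21}\mid W_0)+\I(X;Y_1\mid S_{21},W_0)-\I(X;Y_1\mid S_{21},W_{11},W_0)\\
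&\lesssim\I(W_{11};S_{21}\mid W_0)+\gamma_1-\I(X;S_{12}\mid S_{21},W_{11},W_0),
\end{align*}
where the second line uses Lemma \ref{lem:power}, and Lemma \ref{lem:compare} with $\lambda=0$. Given $W_0$, the pairs $(W_{11},S_{21})$ and $(W_{22},S_{12})$ are independent, so the last mutual information equals $\I(W_{22};S_{12}\mid W_0)$. Adding the mirror image gives
\begin{equation}\label{eq:etw}
d_{11}+d_{22}\le\gamma_1+\gamma_2 .
\end{equation}

\emph{The $1/3$ bound.} Let $A_k=\I(X;S_{11},S_{22}\mid U_k)$. Give $S_{22}$ to Receiver 1. In the same way as above,
\begin{align*}
d_1&\lesssim\I(U_1;S_{22})+\I(X;Y_1\mid S_{22})-\I(X;Y_1\mid S_{22},U_1)\\
&\lesssim\I(U_1;S_{22})+\beta_1-\I(X;S_{11}\mid S_{22},U_1).
\end{align*}
Adding \eqref{eq:half1} and using the chain rule,
\begin{equation}\label{eq:A1}
2d_1\lesssim\ell_1+\beta_1+\I(U_1;S_{22})-A_1 .
\end{equation}
Next, $\I(U_1;S_{22})\le\I(U_1;S_{22}\mid U_2)\le\I(X;S_{22}\mid U_2)$, because $U_1$ and $U_2$ are independent. Given $(W_{01},U_2)$, the signal $S_{22}$ is a constant plus independent noise. So \eqref{eq:single} gives
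\[
d_{11}\lesssim\I(X;S_{11}\mid S_{22},W_{01},U_2)\le\I(X;S_{11}\mid S_{22},U_2).
\]
These two bounds add up to $\I(U_1;S_{22})+d_{11}\lesssim A_2$. Substituting into \eqref{eq:A1},
\[
2d_1+d_{11}\lesssim\ell_1+\beta_1+A_2-A_1 .
\]
When we add the mirror image, $A_1$ and $A_2$ cancel:
\begin{equation}\label{eq:third}
2(d_1+d_2)+d_{11}+d_{22}\le\ell_1+\ell_2+\beta_1+\beta_2 .
\end{equation}

\subsection{Converse for Theorem \ref{thm:main}}\label{sec:special}
Bounds \eqref{eq:single}, \eqref{eq:oneway}, \eqref{eq:etw} and their mirror images give $d_{11}+d_{22}\le\Dic$. Now use $d_{01}\le\pi_1$ and $d_{02}\le\pi_2$ in this bound and in \eqref{eq:oneway} and \eqref{eq:third}. Together with \eqref{eq:bc} and the mirror images, we obtain in every regime
\[
d_1+d_2\le\min\Big(\Dic+\pi,\ \ell_2+\pi_1,\ \ell_1+\pi_2,\ \frac{\ell_1+\ell_2+\beta_1+\beta_2+\pi}{3},\ \Dbc\Big).
\]
For weak interference, keep the first and last terms. For mixed interference, keep the second and last, since by \eqref{eq:mixed}
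\begin{equation}\label{eq:mixedtarget}
\min(\ell_2+\pi_1,\alpha_{\max})=\min(\Dic+\pi_1,\Dbc).
\end{equation}
For strong interference, substitute $\ell_1=\alpha_{12}$ and $\ell_2=\alpha_{21}$. This proves the converse.

\section{Achievability for Weak and Mixed Interference}
Each transmitter sends the sum of at most three independent Gaussian codewords, one per sub-message. A codeword with \emph{back-off} $a\ge0$ has power $P^{-a}/4$, and the back-off is $0$ unless stated. If Transmitter $i$ sends it, its \emph{level} at Receiver $k$ is $(\alpha_{ki}-a)^+$. The sub-message $W_0^c$ is sent by both transmitters from independent codebooks, so its level at Receiver $k$ is $m_k$.

\begin{lemma}\label{lem:mac}
An assignment of GDoF to the sub-messages is achievable if each receiver has a set of sub-messages to decode, including those it wants, such that:
\begin{enumerate}
\item[(i)] every sub-message outside the set has level $0$ at that receiver;
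\item[(ii)] the total GDoF of each nonempty subset is at most the highest level in that subset.
\end{enumerate}
\end{lemma}
\begin{proof}
This is joint decoding for a Gaussian multiple access channel \cite[Ch.~4]{EK}. By (i), the other codewords act as Gaussian noise of bounded variance. Since $|G_{ki}(t)|\ge1/\Delta$, a subset with highest level $e$ has conditional mutual information at least $e\log P-O(1)$ in each channel use, for every value of $\G$. Give a sub-message with GDoF $x$ the rate $(x\log P-C)^+$, for a large constant $C$. Given $\G$, the information densities are independent over time and have bounded variance. By (ii) and Chebyshev's inequality, the random coding error tends to zero uniformly in $\G$. Averaging over $\G$ yields codebooks that do not depend on $\G$. A transmitter stays silent if its signal would violate the power constraint, which has vanishing probability.
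\end{proof}

From now on $\alpha_{12}\ge\alpha_{21}$. We write $x_i$ for the GDoF of $W_{ii}^c$ and $c$ for that of $W_0^c$. Sub-messages that are not mentioned are empty.

\subsection{Weak Interference Regime}
Transmitter 1 sends $W_{11}^c$, $W_0^c$, and $W_{11}^p$ with back-off $\alpha_{21}$ and GDoF $p_1=\alpha_{11}-\alpha_{21}$. Transmitter 2 does the mirror image. At Receiver 1, $W_{22}^p$ has level $0$, and $W_{11}^c,W_0^c,W_{22}^c,W_{11}^p$ have levels $\alpha_{11},\alpha_{11},\alpha_{12},p_1$. These four can be decoded if
\[
x_2\le\alpha_{12},\qquad x_2+p_1\le\gamma_1,\qquad x_1+x_2+c+p_1\le\alpha_{11}.
\]
The second condition implies the first, as $\gamma_1\le\alpha_{12}+p_1$. Including Receiver 2 and the cooperation budget, it is enough that
\[
x_2\le\gamma_1-p_1,\qquad x_1\le\gamma_2-p_2,\qquad c\le\pi,\qquad x_1+x_2+c\le\alpha_{21}.
\]
All four right-hand sides are nonnegative. So the total $x_1+x_2+c+p_1+p_2$ can reach $\min(\gamma_1+\gamma_2+\pi,\ M-\alpha_{12})$, which is $\min(\Dic+\pi,\Dbc)$ by \eqref{eq:weak}.

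\subsection{Mixed Interference Regime}
By \eqref{eq:mixedtarget} we must achieve $\min(\ell_2+\pi_1,\alpha_{\max})$. If a direct link is the strongest, using it alone achieves $\alpha_{\max}$. So let $\alpha_{\max}=\alpha_{12}$.

If $\alpha_{21}>\alpha_{22}$, then $\alpha_{21}\le\alpha_{11}$ and $\ell_2=\alpha_{11}$. Serve only Receiver 1, sending $W_{11}$ from Transmitter 1 and $W_{01}$ from Transmitter 2. This multiple access channel supports $d_{11}=\alpha_{11}$ and $d_{01}=\min(\pi_1,\alpha_{12}-\alpha_{11})$, as required.

If $\alpha_{21}\le\alpha_{22}$, then $\ell_2=\alpha_{22}+(\alpha_{11}-\alpha_{21})^+$. Transmitter 1 sends $W_{11}^p$ with back-off $\alpha_{21}$. Transmitter 2 sends $W_{22}^c$ with GDoF $\alpha_{22}$, and $W_{01}^p$ with back-off $\alpha_{22}$. Receiver 2 decodes $W_{22}^c$, as the other two have level $0$ there. Receiver 1 decodes all three if
\[
d_{11}\le(\alpha_{11}-\alpha_{21})^+,\qquad d_{11}+d_{01}\le\alpha_{12}-\alpha_{22}.
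\]
With $d_{01}\le\pi_1$, the total can reach $\min(\ell_2+\pi_1,\alpha_{12})$.

\section{Achievability for Strong Interference}
Let $D$ be the value claimed in Theorem \ref{thm:main}. By \eqref{eq:strong},
\begin{gather}
D\le N-\max(\alpha_{11},\alpha_{22}),\qquad D\le\alpha_{21}+\pi_1,\qquad D\le\alpha_{12}+\pi_2,\label{eq:D1}\\
D\le M+\pi,\qquad 2D\le N+\pi,\qquad 3D\le N+\beta_1+\beta_2+\pi,\label{eq:D2}
\end{gather}
where the bound on $2D$ is the sum of the last two bounds in \eqref{eq:D1}.

Transmitter 1 sends $W_{11}^c$, $W_0^c$, and $W_{02}^p$ with back-off $\alpha_{11}$. Transmitter 2 does the mirror image. Let $p_i$ now denote the GDoF of $W_{0i}^p$. At Receiver 1, $W_{02}^p$ has level $0$, and $W_{11}^c,W_{01}^p,W_{22}^c,W_0^c$ have levels $\alpha_{11},\alpha_{12}-\alpha_{22},\alpha_{12},\alpha_{12}$. These four can be decoded if
\begin{equation}\label{eq:mac}
x_1\le\alpha_{11},\qquad p_1\le\alpha_{12}-\alpha_{22},\qquad x_1+p_1\le\beta_1,\qquad x_1+x_2+c+p_1\le\alpha_{12}.
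\end{equation}
Receiver 2 needs the mirror image. Set
\begin{align*}
p_1&=(D-\alpha_{21})^+,& \bar x_1&=\min(\alpha_{11},\ \beta_1+\alpha_{21}-D),\\
p_2&=(D-\alpha_{12})^+,& \bar x_2&=\min(\alpha_{22},\ \beta_2+\alpha_{12}-D).
\end{align*}
By \eqref{eq:D1} we have $p_i\le\pi_i$, $p_1+p_2\le D$ and $\bar x_i\ge0$. Moreover,
\[
D\le\bar x_1+\bar x_2+\pi .
\]
Indeed, expanding the two minima turns this into four inequalities. Two of them are the first and last in \eqref{eq:D2}. The other two follow from $2D\le N+\pi$, since $\beta_1+\alpha_{22}\ge\alpha_{12}$ and $\beta_2+\alpha_{11}\ge\alpha_{21}$.

We can therefore choose $x_i\in[0,\bar x_i]$ and $c\in[0,\pi-p_1-p_2]$ with
\[
x_1+x_2+c+p_1+p_2=D .
\]
The first and third conditions in \eqref{eq:mac} hold because $x_1\le\bar x_1$ and $\alpha_{11}\le\beta_1$. The second holds because $D\le N-\alpha_{22}$. The fourth reads $D-p_2\le\alpha_{12}$, which holds by the choice of $p_2$. The same checks apply at Receiver 2. Finally, divide $c$ between the users so that User $i$ gets at most $\pi_i-p_i$. Then $d_{0i}\le\pi_i$, and $D$ is achievable.

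This completes the proof of Theorem \ref{thm:main}, and with it Theorems \ref{thm:half} and \ref{thm:full}.\hfill$\square$

\medskip
For example, take $\alpha_{11}=\alpha_{22}=2$, $\alpha_{12}=5$, $\alpha_{21}=3$ and $(\pi_1,\pi_2)=(3,2)$. Then $D=6$ and $(x_1,x_2,c,p_1,p_2)=(0,1,1,3,1)$, which is the allocation used for this channel in \cite{WYHJ}.

\section{Conclusion}
The sum-GDoF theorem of \cite{WYHJ} follows from one entropy comparison, the chain rule, and multiple access decoding. In particular, the slope $1/3$ requires nothing about finite precision CSIT beyond the comparison that already gives the broadcast bound. It would be interesting to know which other GDoF bounds, at present derived from sum-set inequalities, can be reduced to Lemma \ref{lem:compare} by a suitable choice of side information.

\end{document}
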